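# Almost All Immortal Dyons Count Positively

Claude

*Autonomous unpublished manuscript*

**Abstract**

The attractor contour of Cheng and Verlinde extracts from a Siegel modular form the index of the 1/4-BPS dyons that never decay. Sen conjectured that this index is positive. The conjecture has been proved for the heterotic string on $T^6$ and is open for the $\mathbb Z_N$ CHL models with $N=2,3,5,7$. In these four models we evaluate the attractor contour integral with relative error $O(\Delta^{-1/2})$, where $\Delta$ is the quartic charge invariant. The error is uniform in the ratios of the charges. It follows that Sen's conjecture holds outside a finite set of duality orbits. A separate, algebraic argument shows that the index is never negative when $P^2\le 2N-4$. We also prove that the generating function of immortal dyons converges exactly for $\det\mathrm{Im}\,\Omega>1/4$ and continues meromorphically with no wall-crossing poles. This was open for $N=5,7$.

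## 1. Introduction

The index of 1/4-BPS dyons in the heterotic string on $T^6$ is a Fourier coefficient of the inverse Igusa cusp form [1], and similar formulas hold in the CHL orbifolds [2,3]. The generating functions have poles, so the coefficient depends on an integration contour. This dependence accounts for the decay of two-centered bound states [4,5]. Cheng and Verlinde [5] matched contours with points of moduli space. They showed that the contour belonging to the attractor point counts the immortal dyons, which exist for all values of the moduli.

If these are the microstates of a spherically symmetric horizon, their index should be positive. Sen formulated this prediction for the unorbifolded theory and for the CHL models with $N=2,3,5,7$, and checked it for $NQ^2,P^2\le10$ [6]. In the unorbifolded theory Bringmann and Murthy proved it for $P^2=2,4$ [8], and Rosselló proved it for all charges [9], both using the mock Jacobi forms of [7]. The CHL case is left open in [9].

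For the CHL models the sign is known when all charges are scaled up together. There the integral is governed by a saddle point [1,2,10,11], whose normalization was fixed in [12]. The sector $P^2=2$ is studied in [12,13], and other scaling limits of such integrals in [14]. These results leave infinitely many duality orbits undecided, because a black hole can be large while $Q^2/P^2$ is unbounded. In that range the usual large-charge formula can fail by an exponential factor. The sign is not automatic there either: in the $\mathbb Z_2$ orbifold of type II theory on $T^6$, infinitely many dyons with $P^2=2$ have the wrong sign [12].

A second open question concerns the generating function of immortal dyons. It was constructed for the unorbifolded theory by Bhand, Sen and Singh [15]. Singh [16] extended the construction to CHL models, and established its analytic properties for $N=2,3$ only.

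We address both questions for $N=2,3,5,7$. Our main result is the asymptotic formula (4.3) for the immortal index. Its error is controlled by $\Delta$ alone and its main term is positive, so at most finitely many orbits can violate Sen's conjecture. As in [1], the main term comes from a single pole. The new step is a bound on everything else that is uniform in the magnetic charge. We obtain it by combining the residue calculation with the circle method. We do not compute the threshold in $\Delta$, so the conjecture is reduced to a finite set of orbits and not proved in full. We also exclude a negative index whenever $P^2\le2N-4$, and we determine the domain of convergence and the poles of the immortal generating function.

Section two collects the known properties of the counting formula. In section three we isolate the dominant pole and bound the remainder. Section four evaluates the pole contribution and deduces the sign. Section five treats small magnetic charge, and section six the generating function. Section seven lists what remains open.

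## 2. The CHL Counting Formula and the Attractor Contour

Fix $N\in\{2,3,5,7\}$ and put $\kappa=24/(N+1)$ and $e(z)=e^{2\pi iz}$. We label the charges by the integers
$$T=(m,n,\ell)=(P^2/2,\;NQ^2/2,\;P\cdot Q),\qquad \Delta=\frac{4mn}{N}-\ell^2 ,$$
and write $T>0$ when $m>0$ and $\Delta>0$. For $\Omega=\begin{pmatrix}\rho&v\\ v&\sigma\end{pmatrix}$ let
$$T\cdot\Omega=m\rho+\frac{n\sigma}N+\ell v,\qquad p=e(\rho),\quad q=e(\sigma/N),\quad \xi=q^N,\quad y=e(v).$$
The 1/2-BPS degeneracies $d(k)\ge0$ are defined by
$$g(\tau)=\eta(\tau)^\kappa\eta(N\tau)^\kappa=e(\tau)\,\Pi(\tau),\qquad \frac1{g(\tau)}=\sum_{k\ge-1}d(k)\,e(k\tau),\tag{2.1}$$
where $\Pi(\tau)=\prod_{r\ge1}(1-e(r\tau))^\kappa(1-e(Nr\tau))^\kappa$.

Let $\phi_0=y+10+y^{-1}+\dots$ and
$$\phi_{-2}=(y-2+y^{-1})\prod_{r\ge1}\frac{(1-y\xi^r)^2(1-y^{-1}\xi^r)^2}{(1-\xi^r)^4}$$
be the standard weak Jacobi forms of index one [19]. With $E_N(\tau)=(NE_2(N\tau)-E_2(\tau))/(N-1)$, the twisted and twined elliptic genera of K3 are
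$$f=\tfrac{2}{N+1}\big(\phi_0-E_N(\sigma/N)\,\phi_{-2}\big),\qquad \hat f=\tfrac{2}{N+1}\big(\phi_0+NE_N(\sigma)\,\phi_{-2}\big).\tag{2.2}$$
Denote their coefficients of $\xi^\nu y^j$ by $f[\nu,j]$ and $\hat f[\nu,j]$. These depend only on $\Delta'=4\nu-j^2$ and $j$ mod 2, and they are $O(e^{C_0\sqrt{|\Delta'|}})$ for some $C_0$. Since $f=\kappa+O(q)$ and $\hat f=2y+\kappa-4+2y^{-1}+O(\xi)$, we have
$$f[\nu,j]=0\ \text{ for }\Delta'<-\tfrac37,\qquad \hat f[\nu,j]=0\ \text{ for }\Delta'<-1.\tag{2.3}$$

In this notation the dyon partition function $Z$ and its companion $\hat Z$ are [3,6,17]
$$Z=\frac1{pqy}\prod_{(k,l,j)>0}(1-q^kp^ly^j)^{-f[kl/N,\,j]-\delta_{N|k}\delta_{N|l}\hat f[kl/N,\,j]},\tag{2.4}$$
$$\hat Z=\frac1{p\xi y}\prod_{r=0}^{N-1}\prod_{(k,l,j)>0}\big(1-e(r/N)\,\xi^kp^ly^j\big)^{-f[kl,\,j]-\delta_{r,0}\hat f[kl,\,j]}.\tag{2.5}$$
Here $k,l\ge0$ and $j$ are integers, with $j<0$ if $k=l=0$. We use the following established properties [2,3,11,12,17].

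**(i)** Both products continue meromorphically to the Siegel upper half space. The function $1/\hat Z$ has weight $\kappa-2$ for the subgroup of $Sp(2,\mathbb Z)$ whose lower left block vanishes mod $N$. For $N=7$ it carries the quadratic character of the determinant of the lower right block. In particular, $\hat Z$ is invariant under $\Omega\to\gamma\Omega\gamma^T$ for $\gamma\in GL(2,\mathbb Z)$.

**(ii)** The two functions are related by
$$Z(\rho,\sigma,v)=-N^{-\kappa/2}\,(\sigma/i)^{\kappa-2}\,\hat Z\Big(\rho-\frac{v^2}\sigma,-\frac1\sigma,\frac v\sigma\Big).\tag{2.6}$$

**(iii)** $Z$ is invariant under $\Omega\to\gamma\Omega\gamma^T$ for $\gamma\in\Gamma_0(N)$, under $v\to-v$, and under $p\leftrightarrow q$. A duality orbit will mean an orbit of $T$ under the group that these generate.

**(iv)** The poles of $Z$ are double and lie on the divisors
$$n_2(\rho\sigma-v^2)+jv+n_1\sigma-m_1\rho+m_2=0,\qquad m_1n_1+m_2n_2+\frac{j^2}4=\frac14,\tag{2.7}$$
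with integer coefficients and $N\mid m_1$. Near $v=0$,
$$Z=\frac{1}{(2\pi iv)^2\,g(\rho)\,g(\sigma/N)}+O(1),\qquad \hat Z=\frac{1}{(2\pi iv)^2\,g(\rho)\,g(\sigma)}+O(1).\tag{2.8}$$

The poles with $n_2=0$ project to walls in the cone of positive matrices $Y=\mathrm{Im}\,\Omega$. The walls are the $\Gamma_0(N)$ images of $\mathrm{Im}\,v=0$. They are locally finite and disjoint, and they cut the cone into chambers. For $Y$ in a chamber $\mathcal C$ with $\det Y>1/4$, the Fourier coefficient
$$a_{\mathcal C}(T)=\frac1N\int_0^1\! d\,\mathrm{Re}\rho\int_0^N\! d\,\mathrm{Re}\sigma\int_0^1\! d\,\mathrm{Re}v\;\, e(-T\cdot\Omega)\,Z(\Omega)$$
depends only on $\mathcal C$. By (2.8) it jumps by $\pm\ell\,d(m)d(n)$ across $\mathrm{Im}\,v=0$ [4,5].

For $T>0$ the attractor contour of [5] and the immortal index are
$$\mathrm{Im}(\rho,\sigma,v)=\Lambda\,(2n/N,\;2m,\;-\ell),\qquad D_*(T)=(-1)^{\ell+1}a_{\mathcal C}(T),\tag{2.9}$$
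where $\Lambda\gg1$ and $\mathcal C$ contains this point. If the point lies on a wall, the jump there vanishes and either side may be used. By (iii), $D_*$ is constant on duality orbits.

The attractor value of the axion-dilaton is
$$\tau_*=\frac{\ell+i\sqrt\Delta}{2m}.$$
The dualities act on it by $\Gamma_0(N)$, by $\tau\to-\bar\tau$ and by $\tau\to-1/N\tau$. Any $\tau$ is $SL(2,\mathbb Z)$-equivalent to a point $\tau'$ with $\mathrm{Im}\,\tau'\ge\sqrt3/2$. Since $N$ is prime, $\tau$ is then $\Gamma_0(N)$-equivalent to $\tau'$ or to some $-1/(\tau'+j)$, and the latter is dual to $(\tau'+j)/N$. Hence an element of the orbit with smallest $m$ has $\mathrm{Im}\,\tau_*\ge\sqrt3/2N$. After a translation and a reflection it satisfies
$$0\le\ell\le m,\qquad \Delta\ge 3m^2/N^2 .\tag{2.10}$$
We call charges $T>0$ obeying (2.10) *reduced*. In the next two sections $T$ is reduced, and all implied constants depend only on $N$.

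## 3. Lowering the Contour

We first perform the $\rho$ integral at fixed $\sigma$ and $v$. The position of its contour is measured by the height
$$s=\mathrm{Im}\,\rho-\frac{(\mathrm{Im}\,v)^2}{\mathrm{Im}\,\sigma}=\frac{\det Y}{\mathrm{Im}\,\sigma}.$$
Consider a pole (2.7) with $n_2>0$. Put $\lambda=n_2\sigma-m_1$ and write $n_2v-j/2=\alpha\lambda+\beta$ with $\alpha,\beta$ real. The pole sits at $n_2\rho=((\alpha\lambda+\beta)^2-\frac14)/\lambda-n_1$, and so
$$s=\Big(\frac14-\beta^2\Big)\frac{\mathrm{Im}\,\sigma}{|\lambda|^2}\le\frac{\mathrm{Im}\,\sigma}{4|n_2\sigma-m_1|^2}.\tag{3.1}$$
For $n_2=0$ and $m_1\ne0$ the same inequality follows by completing the square in $\mathrm{Im}\,v$.

The remaining poles are at $v\in\mathbb Z+\mathbb Z\sigma$. They are the poles of the first coefficient in the expansion
$$Z=\sum_{m\ge-1}\psi_m(\sigma,v)\,p^m,\qquad \psi_{-1}=\frac1{\phi_{-2}\;g(\sigma/N)} .$$

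For reduced charges the attractor contour has $s=(\mathrm{Im}\,\tau_*)^2\,\mathrm{Im}\,\sigma\ge3\,\mathrm{Im}\,\sigma/4N^2$. For large $\Lambda$ it lies above all the poles (3.1). Therefore
$$D_*(T)=\frac{(-1)^{\ell+1}}N\int d\sigma\,dv\;e(-n\sigma/N-\ell v)\,\psi_m(\sigma,v),\qquad -\mathrm{Im}\,\sigma<\mathrm{Im}\,v<0 .\tag{3.2}$$
The integrand is holomorphic in this strip, so any torus inside it may be used.

Let $\hat\psi_m$ be the corresponding coefficients of $\hat Z$, with $\hat\psi_{-1}=1/(\phi_{-2}\,g(\sigma))$. By (2.6),
$$\psi_m(\sigma,v)=-N^{-\kappa/2}(\sigma/i)^{\kappa-2}\,e(-mv^2/\sigma)\;\hat\psi_m(-1/\sigma,\,v/\sigma).\tag{3.3}$$
Both are meromorphic Jacobi forms of weight $2-\kappa$ and index $m$. Up to a character, $\hat\psi_m$ is modular for $\Gamma_0(N)$ and $\psi_m$ for $\Gamma^0(N)$. We measure them with
$$\|\psi\|=|\psi|\,\exp\big(-2\pi m(\mathrm{Im}\,v)^2/\mathrm{Im}\,\sigma\big).$$
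This is periodic in $v$ and changes only by the weight factor under modular transformations.

The dominant pole is $\rho\sigma-v^2+v=0$, which (2.6) maps to the pole $\rho+v=0$ of $\hat Z$. Using $\hat Z(\rho,\sigma,v)=\hat Z(\rho,\rho+2v+\sigma,\rho+v)$ and (2.8), we find that lowering the contour past this pole contributes to $\hat\psi_m$ the term
$$\hat R_m(\sigma,v)=-2\pi i\,\mathrm{Res}_{\rho=-v}\,e(-m\rho)\hat Z=e(mv-\sigma)\,G_m(-v,\sigma+v),\tag{3.4}$$
where
$$G_m(z,z')=\frac{m+2+L(z)+L(z')}{\Pi(z)\Pi(z')},\qquad L=\frac{\Pi'}{2\pi i\,\Pi}.$$
Its contribution $R_m$ to $\psi_m$ is obtained from $\hat R_m$ by (3.3). If $\mathrm{Im}\,\sigma=h$ and $\mathrm{Im}\,v=-bh$, the arguments of $G_m$ have imaginary parts $bh$ and $(1-b)h$. So, whenever $b(1-b)h$ is bounded below by a positive constant,
$$\|\hat R_m\|\ll m\,e^{2\pi h\,(mb(1-b)+1)} .\tag{3.5}$$

We now choose the torus in (3.2). Define
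$$t=\sqrt{\frac{m(m+4)}{\Delta}},\qquad X=\frac{\pi(m+4)}t=\pi\sqrt{\Delta\Big(1+\frac4m\Big)},\qquad \mu=\frac m{m+4}\ge\frac15 .\tag{3.6}$$
By (2.10), $t^2\le N^2(1+4/m)/3$. Put $\ell'=\max(\ell,\frac12)$ and take
$$\sigma=t(i+x),\qquad v=\frac12+u-\frac{\ell'\sigma}{2m},\qquad |tx|\le\frac N2,\quad |u|\le\frac12 .\tag{3.7}$$
The use of $\ell'$ keeps $v$ at distance at least $t/4m\ge1/2X$ from $\mathbb Z+\mathbb Z\sigma$.

Let $B$ be the box $|x|,|u|\le1/10$. The point $(-1/\sigma,v/\sigma)$ has $h=1/(t(1+x^2))$ and $b=\frac12+u$. Under the condition stated for (3.5), we get
$$\|R_m\|\ll m\,\exp\Big(\frac X2\cdot\frac{1-4\mu u^2}{1+x^2}\Big),\qquad\text{so}\qquad \|R_m\|\ll m\,e^{0.496X}\ \text{ outside }B.\tag{3.8}$$
We will show that on this torus $\psi_m$ is well approximated by $R_m$ inside $B$ and by zero outside. The cases of small and moderate $t$ need different arguments.

*Weak Coupling at the Horizon*

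We need an estimate on $\psi_m$ and $\hat\psi_m$ that is valid for every $m\ge1$. For the moment let $(\sigma,v)$ be any point with
$$\mathrm{Im}\,\sigma=h\ge\sqrt3/2,\qquad \mathrm{Im}\,v=-bh,\qquad 0\le b\le1 .$$
Let $\delta$ be the smaller of 1 and the distance from $v$ to $\mathbb Z+\mathbb Z\sigma$. A monomial $z=e(k'\sigma+l\rho+jv)$ with $l\ge1$ in (2.4) or (2.5) has
$$-\frac{\log|z|}{2\pi}=ls+h\Big[\,l\Big(b-\frac j{2l}\Big)^2+\frac{\Delta'}{4l}\Big],\qquad \Delta'=4k'l-j^2 .$$
By (2.3) we have $\Delta'/4l\ge-l/9$, since $1/16$ and $3/28$ are both less than $1/9$. The only exceptions are the factors of $\hat Z$ with $l=1$ and $\Delta'=-1$. These have $j$ odd, and $(b-j/2)^2\ge1/4$ unless $j=1$.

Now take $s\ge h/9+s_0$, with $s_0$ a constant. Apart from the single factor $(1-e(\rho+v))^{-2}$ of $\hat Z$, every factor with $l\ge1$ obeys
$$-\frac{\log|z|}{2\pi}\ge ls_0+\frac{h\Delta'_+}{4l}+h\Big[\Big(b-\frac j{2l}\Big)^2-\frac14\Big]_+ ,\tag{3.9}$$
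where $+$ denotes the positive part. Half of the first two terms is at least $\frac12\sqrt{s_0h\Delta'_+}$. We fix $s_0\ge1$ so large that this half absorbs the growth $e^{C_0\sqrt{\Delta'}}$ of the exponents.

With what remains of (3.9), the sum over $k'$ at fixed $(l,j)$ is $O(1)$, because $\Delta'\ge-1$ moves in steps of at least $4l/N$. The sum over $j$ is $O(l)$, and $\sum_l l\,e^{-\pi ls_0}$ converges. So the product of all these factors converges and is uniformly bounded.

The factors with $l=0$ give $|\psi_{-1}|,|\hat\psi_{-1}|\ll\delta^{-2}e^{2\pi(1-b)h}$. Also $|p|^{-1}=e^{2\pi(s+b^2h)}$. Together they are $O(\delta^{-2}e^{2\pi(s+h)})$.

The exceptional factor has its pole at height $b(1-b)h$. We lower the $\rho$ contour to $s=h/9+s_0$ or to $s=h/9+s_0+1$, choosing one at distance at least $1/2$ from that height. Estimating the integral on this line gives
$$\|\psi_m\|,\quad \|\hat\psi_m-\chi\hat R_m\|\;\le\;\delta^{-2}\,C^m\,e^{2\pi h(m+10)/9}\tag{3.10}$$
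with $C$ depending only on $N$. Here $\chi=1$ if the pole was crossed and $\chi=0$ otherwise. If $\chi=1$ then $b(1-b)h\ge1$, so (3.5) applies. The pole is certainly crossed when $b(1-b)h>h/9+s_0+1$.

Return to the torus (3.7), and suppose $t<t_0$ for a small constant $t_0\le1/2$. Choose $\gamma\in SL(2,\mathbb Z)$, with lower row $(c,d)$, such that
$$h=\mathrm{Im}\,\gamma\sigma=\frac t{|c\sigma+d|^2}\ge\frac{\sqrt3}2 .$$
For $|x|\le1/10$ we choose $\gamma\sigma=-1/\sigma$. In all cases $c\neq0$, so $h\le1/t$, and also $|c\sigma+d|\le1$.

The group $\Gamma^0(N)$ has two cusps. Accordingly $\gamma$ turns $\psi_m$ into a multiple of $\hat\psi_m$ if $N\mid d$, and into a multiple of $\psi_m$ otherwise. After a lattice translation of $v/(c\sigma+d)$ we may apply (3.10), with $\delta\ge1/2X$. For every $m\ge1$,
$$\frac{2\pi h(m+10)}9\le\frac{4(m+10)}{9(m+4)}\cdot\frac X2\le\frac{22}{45}X .$$
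Since $m\le tX/\pi$, we can take $t_0$ so small that $C^m\le e^{0.005X}$. The right side of (3.10) is then $O(X^2e^{0.494X})$.

It remains to follow the residue term, which occurs only for $N\mid d$.

- Inside $B$ we have $b(1-b)\ge0.24$ and $h\ge1/(1.01t)$. So $\chi=1$ if $t_0$ is small enough, and the residue term is exactly $R_m$.
- For $|x|\le1/10$ and $|u|>1/10$ it is either absent or bounded by (3.8).
- For $|x|>1/10$ we have $th\le1/1.01$. Indeed, either $|c|\ge2$, or $|c|=1$ and $d=0$, or $|c|=1$ and $|c\sigma+d|\ge N/2$. By (3.5) the term is $O(m\,e^{thX/2})=O(m\,e^{0.496X})$.

This fixes $t_0$.

*Moderate Coupling*

Suppose now that $t\ge t_0$. For large $\Delta$ this forces $m\ge8$, and hence $t^2\le N^2/2$. On the torus (3.7) the dominant pole has
$$4ts=\omega\equiv\frac{1-4u^2}{1+x^2}.$$
By (3.1), every other pole in the $\rho$ plane has $4ts\le2/3$:

- for $n_2=0$ the bound is $t^2/N^2\le1/2$;
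- for $n_2=1$ and $m_1\ne0$ it is $t^2/(t^2+N^2/4)\le2/3$;
- for $n_2=1$, $m_1=0$ and $j\ne1$ we have $|\beta|\ge1/2$, so $s\le0$;
- for $n_2\ge2$ it is $1/4$.

We lower the contour to $4ts=0.7$ or to $4ts=0.8$, choosing a value at distance at least $0.05$ from $\omega$. The parameters $t$, $x$, $u$ and $\ell'/2m\in[0,\frac12]$ range over a compact set. So all these contours lie in one compact set on which $Z/\psi_{-1}$ is holomorphic, and hence bounded. Moreover $|\psi_{-1}|\ll X^2$ on the torus. It follows that
$$\|\psi_m-\chi R_m\|\ll X^2e^{2\pi m\cdot0.8/4t}\le X^2e^{0.4X},$$
where $\chi$ again records whether the dominant pole was crossed.

Inside $B$ we have $\omega>0.95$, so $\chi=1$. Outside $B$, if $\chi=1$ then $b(1-b)h=\omega/4t\ge0.7/4N$, and (3.8) applies.

Combining the two cases and absorbing powers of $X$, we have shown that
$$\|\psi_m-\mathbf 1_B\,R_m\|\ll e^{0.499X}\tag{3.11}$$
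on the whole torus (3.7), for all reduced charges with sufficiently large $\Delta$.

## 4. The Saddle Point and the Sign of the Index

Put $\epsilon=\ell'-\ell\in\{0,\frac12\}$. On the torus,
$$|e(-n\sigma/N-\ell v)|\;e^{2\pi m(\mathrm{Im}\,v)^2/t}=e^{2\pi t(\Delta+\epsilon^2)/4m}\ll e^{X/2}.$$
By (3.11), replacing $\psi_m$ by $\mathbf 1_BR_m$ in (3.2) therefore costs $O(e^{0.999X})$.

By (3.3) and (3.4), the integrand over $B$ is $N^{-1-\kappa/2}(\sigma/i)^{\kappa-2}e(\Theta)\,G_m$. Completing the square in $v$ gives
$$\Theta=-\frac{\Delta\sigma}{4m}+\frac{m+4}{4\sigma}-\frac{mu^2}\sigma+\epsilon u-\frac{\epsilon^2\sigma}{4m}.$$
Write $\sigma=it\zeta$ with $\zeta=1-ix$, so that $\zeta+\zeta^{-1}=2-x^2/\zeta$. Then
$$D_*(T)=N^{-1-\kappa/2}\,(m+2)\,t^{\kappa-1}e^X\int_Bdx\,du\;e^{-XH/\zeta}\,M(x,u)+O(e^{0.999X}),\tag{4.1}$$
where $H=x^2/2+2\mu u^2$ and
$$M=\frac{\zeta^{\kappa-2}\,e(\epsilon u-\epsilon^2\sigma/4m)}{m+2}\;G_m\Big(\frac{\ell'}{2m}+\frac{i(\frac12+u)}{t\zeta},\;-\frac{\ell'}{2m}+\frac{i(\frac12-u)}{t\zeta}\Big).$$

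On $B$ the arguments of $G_m$ have imaginary part at least $0.39/t$, and $t$ is bounded above. Their derivatives in $x$ and $u$ are $O(1/t)$. The derivatives of $1/\Pi$ and $L$ at these points are $O(e^{-2/t})$. Hence $M$ and its first two derivatives are bounded uniformly in the charges.

With $r^2=x^2+u^2$ we also have, on $B$,
$$e^{-XH/\zeta}=e^{-XH}(1-iXHx)+O\big((Xr^4+X^2r^6)\,e^{-0.9XH}\big).$$
Expand $M$ to first order. The odd terms integrate to zero, and $1/5\le\mu\le1$, so
$$\int_Bdx\,du\;e^{-XH/\zeta}M=\frac{\pi}{X\sqrt\mu}\Big(M(0,0)+O(X^{-1})\Big),\qquad \frac\pi{X\sqrt\mu}=\frac t{\sqrt{m(m+4)}} .\tag{4.2}$$

At the origin the arguments of $G_m$ are $\tau_1$ and $-\bar\tau_1$, where $\tau_1=\ell'/2m+i/2t$. We have $\tau_1-\tau_*=O(1/mt)$, and $L=O(e^{-\pi/t})$ on the segment joining these two points. Thus
$$M(0,0)=|\Pi(\tau_*)|^{-2}\big(1+O(t/m)\big),\qquad t/m\le5\pi/X .$$
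By (2.10), $|\Pi(\tau_*)|$ is bounded above and below. Since $t\ge1/X$, the last term of (4.1) is negligible. Finally, $X$ lies between $\pi\sqrt\Delta$ and $\pi\sqrt{5\Delta}$.

We conclude that, **for all reduced charges,**
$$\boxed{\,D_*(T)=\frac{m+2}{N^{1+\kappa/2}\sqrt{m(m+4)}}\left(\frac{m(m+4)}\Delta\right)^{\kappa/2}\frac{e^{\pi\sqrt{\Delta(1+4/m)}}}{|\Pi(\tau_*)|^2}\,\Big(1+O(\Delta^{-1/2})\Big)\,}\tag{4.3}$$
**with an implied constant that depends only on $N$.**

The main term is positive, and every orbit has a reduced representative. So there is a constant $\Delta_0(N)$ such that
$$D_*(T)>0\qquad\text{for all }T>0\text{ with }\Delta>\Delta_0(N).\tag{4.4}$$
By (2.10) only finitely many reduced charges have $\Delta\le\Delta_0$. **In each of the four models, Sen's conjecture therefore holds for all but finitely many duality orbits.**

When $\tau_*$ stays bounded, $m$ grows like $\sqrt\Delta$ and (4.3) reduces to
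$$N^{-1-\kappa/2}\,(2\,\mathrm{Im}\,\tau_*)^{-\kappa}\,|g(\tau_*)|^{-2}\,e^{\pi\sqrt\Delta}.$$
This is the known one-loop result, including the constant found in [12]. Its exponent is $\pi\sqrt\Delta\,(1+2/m)$, so at fixed $m$ it overestimates the index exponentially. Formula (4.3) covers fixed $m$, uniform scaling and every intermediate regime.

## 5. Small Magnetic Charge

For $m\le N-2$ the sign can be read off from the product (2.4), with no lower bound on $\Delta$. Set $w=-y$, and call a series *positive* if its coefficients are nonnegative integers. Put
$$U=-\phi_{-2}=K_0\prod_{r\ge1}\frac{(1+w\xi^r)^2(1+w^{-1}\xi^r)^2}{(1-\xi^r)^4},\qquad K_r=w\xi^r+2+w^{-1}\xi^{-r}.$$
The ratio $\phi_0/\phi_{-2}$ is a multiple of the Weierstrass function [19], and equals $E_2-12\sum_{r\in\mathbb Z}1/K_r$. So (2.2) becomes
$$f=U\Big(F(\xi)+\kappa\sum_{r\in\mathbb Z}\frac1{K_r}\Big),\qquad F=\frac{48}{N^2-1}\sum_{\nu\ge1}\big(\sigma_1(\nu)-\sigma_1(\nu/N)\big)\,\xi^{\nu/N}.\tag{5.1}$$
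Here $\sigma_1$ is the divisor sum, set to zero on non-integers. Each term of (5.1) is positive.

For $1\le l<N$ the exponents in (2.4) involve only $f$. Let $V_l$ be the part of $f|_{\xi\to\xi^{1/l}}$ with integer powers of $q$. Let $V$ be a graded vector space with character $\sum_{l=1}^{N-1}p^lV_l$, in which odd powers of $w$ are fermionic. Then (2.4) gives, for $m+1<N$,
$$-\psi_m=\frac{I_{m+1}}{U\,g(\sigma/N)},\qquad \sum_{l}I_l\,p^l=\mathrm{ch}\,\mathrm{Sym}\,V,\tag{5.2}$$
where $\mathrm{Sym}$ is the supersymmetric algebra. We must show that division by $U$ preserves positivity, apart from pole terms.

Write $U|_{\xi\to\xi^{1/l}}=U\,W_l$, where $W_l$ collects the factors with non-integer $r\in\frac1l\mathbb Z$. Both $W_l$ and the quotients $W_l/K_r$ for non-integer $r\in\frac1l\mathbb Z$ are positive. The identity
$$\frac{(1+w\xi^r)(1+w^{-1}\xi^r)}{(1-\xi^r)^2}=1+\frac{K_0\,\xi^r}{(1-\xi^r)^2}$$
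shows that $(W_l-1)/K_0$ is positive too. For $r\in\mathbb Z$, the spectral flow
$$w\to w\xi^r,\qquad p\to p\,w^{2r}\xi^{r^2}\tag{5.3}$$
fixes $pU$ and $p^{l-1}W_l$, and sends $K_0$ to $K_r$. Consequently
$$V_l=U\cdot(\text{positive})+\kappa\sum_{r\in\mathbb Z}w^{2(l-1)r}\xi^{(l-1)r^2}\,\frac U{K_r}.\tag{5.4}$$

To pass to symmetric powers, regard $U/w$ as the character of $\mathcal A=\mathrm{Sym}\,\mathfrak a$. Here $\mathfrak a$ is an abelian Lie superalgebra with one generator for each factor of $U/w$, counted with multiplicity. Let $\mathfrak a_r$ be spanned by the two odd generators that make up $K_r$. By (5.4) we may give $V$ the structure of a graded $\mathcal A$-module
$$V=V_{\rm free}\oplus\bigoplus_{r\in\mathbb Z}\mathcal M_r ,$$
where $V_{\rm free}$ is free and $\mathcal M_r$ is a sum of shifted copies of $\mathcal A/(\mathfrak a_r)$. Then $\mathfrak a$ acts on $\mathrm{Sym}\,V$ by derivations.

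We use three standard facts.

- The tensor product of a free module with any module is free.
- For $r\ne r'$, the product $\mathcal M_r\otimes\mathcal M_{r'}$ is free. It is induced from copies of the restriction of $\mathcal M_{r'}$ to $\mathfrak a_r$, and this restriction is free.
- A graded direct summand of a free module is free. This applies because the degree $\deg\xi=2$, $\deg w=-1$ is positive on $\mathfrak a$ and is bounded below at each order in $p$.

Symmetric powers are summands of tensor powers. So every summand of $\mathrm{Sym}\,V$ that involves $V_{\rm free}$, or two different $\mathcal M_r$, has character $U\cdot(\text{positive})$.

The summands $\mathrm{Sym}^a\mathcal M_r$ with $a\ge1$ remain. Take $r=0$ and write $\mathcal M_0=\mathcal N\otimes\mathrm{Sym}\,\mathfrak b$, where $\mathfrak b=\mathfrak a/\mathfrak a_0$ and $\mathrm{ch}\,\mathcal N=\kappa\sum_{l=1}^{N-1}p^l$. Splitting the permutation representation of $S_a$ as $\mathbb C\oplus\mathrm{St}$ gives
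$$\mathrm{Sym}^a\mathcal M_0=\mathrm{Sym}\,\mathfrak b\otimes\big(\mathcal N^{\otimes a}\otimes\mathrm{Sym}(\mathfrak b\otimes\mathrm{St})\big)^{S_a}.$$
The first factor has character $U/K_0$. Since $\mathrm{ch}\,\mathfrak b=2K_0\sum_{r\ge1}\xi^r$, we can make $\mathfrak b$ a free module over an auxiliary exterior algebra with character $K_0/w$. This action commutes with $S_a$. By the same facts, the second factor has character $\mathrm{ch}\,\mathrm{Sym}^a\mathcal N+K_0\cdot(\text{positive})$.

The other values of $r$ follow from (5.3), which preserves fermion parity. Altogether, for some constant $c_m$,
$$\frac{I_{m+1}}U=(\text{positive})+c_m\sum_{r\in\mathbb Z}\frac{w^{2mr}\xi^{mr^2}}{K_r}.\tag{5.5}$$
The last sum is the Appell–Lerch polar part of [7]. In the strip (3.2), its terms with $r\le0$ contain only negative powers of $w$, and its terms with $r\ge1$ only powers above $2m$. It therefore does not contribute for $0\le\ell\le m$.

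For reduced charges, $D_*(T)$ is the coefficient of $q^nw^\ell$ in (5.2), and $1/g$ is positive. Passing to the reduced representative with smallest $m$, we obtain
$$D_*(T)\ge0\qquad\text{for all }T>0\text{ with }\min(P^2,\,NQ^2)\le2N-4 .\tag{5.6}$$
For example, in the $\mathbb Z_7$ model this covers $P^2\le10$ with arbitrary $Q^2$ and $P\cdot Q$.

## 6. The Generating Function of Immortal Dyons

Let $a_*(T)=(-1)^{\ell+1}D_*(T)$ for $T>0$, and $a_*(T)=0$ otherwise. Following the subtraction idea of [15,16], consider
$$S(\Omega)=\sum_Ta_*(T)\,e(T\cdot\Omega),\qquad \mathcal P_{\mathcal C}(\Omega)=\sum_T\big(a_{\mathcal C}(T)-a_*(T)\big)\,e(T\cdot\Omega).$$
In [16] the subtracted part is written as an explicit sum over bound states, and the convergence of that sum is the obstacle for $N>3$. We work with the Fourier series $\mathcal P_{\mathcal C}$ instead. We show that it converges absolutely at every $Y\in\mathcal C$, however small $\det Y$ is. Implied constants in this section may depend on $Y$.

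First consider the terms with $T>0$. Here $a_{\mathcal C}(T)-a_*(T)$ is the sum of the jumps across the walls that separate $Y$ from the attractor point. Map such a wall to $\mathrm{Im}\,v=0$ by $\gamma\in\Gamma_0(N)$. Let $Y_1,Y_2$ be the diagonal entries of $\gamma Y\gamma^T$ and $Y_3$ its off-diagonal entry. In this frame $m,n\ge1$, and separation means $\ell Y_3>0$. These terms are therefore bounded in total by
$$\sum_\gamma\;\sum_{m,n,\ell\ge1}\ell\,d(m)\,d(n)\,e^{-2\pi(mY_1+nY_2/N+\ell|Y_3|)} .\tag{6.1}$$
The entries $Y_1,Y_2$ are at least the smallest eigenvalue $\lambda_0$ of $Y$, and $Y_1+Y_2\ge\lambda_0\,\mathrm{tr}\,\gamma\gamma^T$. The quantity $Y_3^2=Y_1Y_2-\det Y$ never vanishes and tends to infinity with $\gamma$, so it is bounded below as well. The inner sum is thus $O(e^{-2\pi(Y_1+Y_2/N)})$, and (6.1) converges.

Next take a $T$ that is not positive. As in Sen's analysis of negative discriminant states [18], we move towards the boundary of the cone. There is a rank one matrix $Y_\infty\ge0$ of unit trace with $T\cdot Y_\infty\le0$. The matrices $Y+Y_\infty/\lambda_0$ have determinant at least 1 and form a compact set as $Y_\infty$ varies. So for each $\varepsilon>0$ there is a *finite* set of points $Y'$, off the walls and with $\det Y'>1/4$, such that every non-positive $T$ obeys
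$$T\cdot Y'\le T\cdot Y+\varepsilon|T|\tag{6.2}$$
for at least one of them. Here $|T|=\max(|m|,|n|/N,|\ell|)$.

In the chamber of $Y'$, Cauchy's estimate bounds the Fourier coefficient by $O(e^{2\pi T\cdot Y'})$. The segment from $Y'$ to $Y$ crosses finitely many walls, at points $Y''$ that also obey (6.2). In the frame of such a wall $Y''$ is diagonal. Since $d(k)\le e^{2\pi kz}/g(iz)$ for all $z>0$, the jump there is $O(|T|\,e^{2\pi T\cdot Y''})$. Hence
$$|a_{\mathcal C}(T)|\ll_{Y,\varepsilon}(1+|T|)\,e^{2\pi(T\cdot Y+\varepsilon|T|)} .$$
Apply this at the six points obtained by changing one entry of $Y$ by $\pm2\varepsilon$, with $\varepsilon$ so small that they lie in $\mathcal C$. For each $T$, one of them lowers $T\cdot Y$ by $2\varepsilon|T|$. So $|a_{\mathcal C}(T)|\,e^{-2\pi T\cdot Y}$ decays exponentially in $|T|$, and $\mathcal P_{\mathcal C}$ is holomorphic over all of $\mathcal C$.

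These functions fit together across the walls. Let $\mathcal C_\pm$ be the two chambers adjacent to $\mathrm{Im}\,v=0$, and let $J_\pm$ be the two expansions of
$$J=\frac{y}{(1-y)^2\,g(\rho)\,g(\sigma/N)} .$$
The jump formula says that $\mathcal P_{\mathcal C_+}-J_+$ and $\mathcal P_{\mathcal C_-}-J_-$ are the same Fourier series. It converges absolutely on both chambers, and hence on their convex hull, which contains the wall. The other walls are duality images of this one. So the $\mathcal P_{\mathcal C}$ are expansions of a single meromorphic function $\mathcal P$. Its only poles are those with $n_2=0$, and by (2.8) they cancel in $Z-\mathcal P$.

Over each chamber, and for $\det Y>1/4$, we have $S=Z-\mathcal P$ as absolutely convergent series. Convexity extends the convergence of $S$ to the walls.

Suppose that $S$ converged absolutely at some positive $Y$ with $\det Y\le1/4$. It would then be bounded for $\mathrm{Im}\,\Omega=\lambda Y$ with $\lambda\ge1$. Take $\mathrm{Re}(\rho,\sigma,v)=(0,0,\frac12)$ and let $\lambda^2\det Y$ decrease to $1/4$. The limit point lies on the dominant pole, where $Z$ blows up. It lies on no pole with $n_2=0$, because $j$ is odd in (2.7). So $\mathcal P$ stays finite, which is a contradiction.

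We conclude that **the series $S$ converges absolutely precisely for $\det\mathrm{Im}\,\Omega>1/4$. It extends to a duality-invariant meromorphic function on the Siegel upper half space. Its poles are exactly the divisors (2.7) with $n_2\neq0$, where it has the same singular parts as $Z$.**

## 7. Conclusion and Discussion

We have evaluated the attractor contour of [5] uniformly in the charges, for the four CHL models of Sen's conjecture. By (4.4) and (5.6), an orbit with negative index would need a reduced representative in the finite set
$$N-1\le m\le N\sqrt{\Delta_0/3},\qquad 0\le\ell\le m,\qquad \Delta\le\Delta_0(N).$$
We have also shown that the immortal dyons of all four models have a generating function without wall-crossing poles. This does not require the convergence of the particular bound-state sum of [16], and we make no claim about that sum.

The main remaining task is to make $\Delta_0(N)$ explicit. The estimates at weak coupling use only convergent products. At moderate coupling one needs a numerical bound for $Z/\psi_{-1}$ on the compact set of section three. The conjecture would then come down to an explicit finite check.

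Composite $N$ requires a study of further cusps, and charges outside the class counted by (2.4) have other partition functions. We have treated neither. It would also be interesting to extend the argument of section five beyond $l=N-1$. At $l=N$ the product acquires the factors $(1-p^Ny^{\pm1})^{-2}$, which describe new decay channels and spoil termwise positivity. A module structure that absorbs all such factors at once might prove the conjecture without any estimates.
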